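# Cartier tensors and Brauer–Schur–Weyl duality for modular Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a symplectic space of dimension $2m$ in characteristic $p>0$, let $G_r$ be the $r$th Frobenius kernel of $Sp(V)$, and put $q=p^r$. For all $m,n,p,r$ we determine which weights occur among the $G_r$-invariants of $V^{\otimes n}$. We deduce that the Brauer algebra maps onto $\operatorname{End}_{G_r}(V^{\otimes n})$ exactly when $n<m(q-1)+q$ for odd $p$, and exactly when $n<m(q-1)+q/2$ for $p=2$. The case $r=1$ gives the exact range of this duality for the Lie algebra $\mathfrak{sp}(V)$. In the first degree where it fails, we describe the whole centralizer by explicit harmonic tensors dual to the Cartier operator. We also find the exact ranges for the general linear and orthogonal groups, and for the small quantum symplectic group. Finally, we show that $Sp(V)$ acts trivially on the semisimple quotient of the centralizer exactly when $n<q+(q-1)m(m+1)/2$.

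## 1. Introduction

Fix an algebraically closed field $K$ of characteristic $p>0$ and a symplectic $K$-space $V$ of dimension $2m\geq2$. Write $G=Sp(V)$. The Brauer algebra $\mathfrak B_n=\mathfrak B_n(-2m)$ acts on $V^{\otimes n}$ from the right by $G$-endomorphisms. One half of Brauer–Schur–Weyl duality is the following statement.

**Theorem 1.1** ([B], [DP], [DDH]). *For every $n$, the map $\mathfrak B_n^{\rm op}\to\operatorname{End}_G(V^{\otimes n})$ is surjective.*

Hu [Hu1] carried this over to dual partially harmonic tensors and showed that partially harmonic tensors have Weyl filtrations. Quantized versions were obtained in [Hu2] and, recently, by Wang and Xiao [WX].

In characteristic zero, $G$ may be replaced by its Lie algebra $\mathfrak g$ in all these results. In characteristic $p$ this is a different problem. More generally, let $G_r$ be the $r$th Frobenius kernel of $G$, and put
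$$q=p^r,\qquad r\geq1 .$$
The invariants of $G_1$ are those of $\mathfrak g$. Once $n\geq q$, tensor space has a composition factor that is reducible over $G_r$, so $G_r$ and $G$ generate different algebras of operators. We ask when they nevertheless have the same centralizer.

Earlier answers concern rank one or small degree. Raedschelders, Špenko and Van den Bergh [RSV] computed the $G_1$-invariants of tilting modules for $SL_2$. For the small quantum group of $\mathfrak{sl}_2$ in quantum characteristic $\ell$, Gainutdinov, Saleur and Tipunin [GST] found that operators outside the Temperley–Lieb algebra first occur in degree $2\ell-1$; see also Moore [Mo]. For $GL_N$, Tange [Ta] showed that Lie algebra and group invariants agree in certain divided power algebras in degrees at most $N$. Bendel, Nakano, Pillen and Sobaje [BNPS] proved, for $p\geq3$, that indecomposable polynomial tilting modules of degree at most $N$ remain indecomposable over Frobenius kernels. We know of no earlier determination of the exact range in higher rank.

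This paper determines that range in every rank. To state the results we need one family of tensors. Let $v_1,\dots,v_N$ be a basis of a vector space $V$. A word $w=w_1\cdots w_n$ in the letters $1,\dots,N$ gives a tensor $v_w=v_{w_1}\otimes\cdots\otimes v_{w_n}$. We write $a_j(w)$ for the number of occurrences of $j$ in $w$, and call $(a_1(w),\dots,a_N(w))$ the content of $w$. For an integer vector $\mu$, put $|\mu|=\sum_i|\mu_i|$.

**Definition 1.2.** For $\lambda\in\mathbb Z_{\geq0}^N$, the *Cartier tensor* $c_\lambda$ is the sum of all $v_w$ with
$$a_j(w)=q\lambda_j+q-1\qquad(1\leq j\leq N).$$
We let $\mathcal C_b\subseteq V^{\otimes(N(q-1)+qb)}$ be the span of the $c_\lambda$ with $|\lambda|=b$.

As a functional on polynomials, $c_\lambda$ is a coefficient of the $r$th iterate of Cartier's operator [Ca] on top-degree forms. These tensors are symmetric, so in the symplectic case they are harmonic.

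Return to $G=Sp(V)$ and identify weights with elements of $\mathbb Z^m$. The space $(V^{\otimes n})^{G_r}$ is a $G$-module whose weights lie in $q\mathbb Z^m$. Our main results are as follows.

**Theorem 1.3.** *Let $0\neq\mu\in\mathbb Z^m$ and $n\geq0$.*

1) *The weight $q\mu$ occurs in $(V^{\otimes n})^{G_r}$ if and only if $n-q|\mu|-2m(q-1)$ is a non-negative even integer.*

2) *If this integer is zero, the weight space is spanned by a single Cartier tensor.*

**Theorem 1.4.** *Put $b=2$ if $p$ is odd and $b=1$ if $p=2$. Let*
$$n_0=m(q-1)+qb/2 .$$

1) *The map $\mathfrak B_n^{\rm op}\to\operatorname{End}_{G_r}(V^{\otimes n})$ is surjective if and only if $n<n_0$.*

2) *Identify $\operatorname{End}_K(V^{\otimes n_0})$ with $V^{\otimes 2n_0}$ by the form. Then, as $G$-modules,*
$$\operatorname{End}_{G_r}(V^{\otimes n_0})=\operatorname{End}_{G}(V^{\otimes n_0})\oplus\mathcal C_b .$$
*The second summand has dimension $m(2m+1)$ for odd $p$, and $2m$ for $p=2$.*

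For odd $p$, the Brauer algebra therefore gives the whole centralizer of $\mathfrak{sp}_{2m}$ precisely when $n\leq(m+1)(p-1)$.

**Corollary 1.5.** 1) *Let $M$ and $M'$ be finite-dimensional $G$-modules with a good filtration and a Weyl filtration respectively. Suppose their weights $\nu$ satisfy $|\nu|\leq n$ and $|\nu|\leq n'$ respectively. If $n+n'<2m(q-1)+q$, then $\operatorname{Hom}_{G_r}(M,M')=\operatorname{Hom}_G(M,M')$.*

2) *If $|\lambda|<n_0$, the indecomposable tilting module $T(\lambda)$ has the same endomorphisms over $G_r$ as over $G$. In particular it is indecomposable over $G_r$.*

By [Hu1], part 1) applies to maps from dual partially harmonic tensors to partially harmonic tensors.

**Theorem 1.6.** *Let $V$ have dimension $N$.*

1) *Let $G=GL(V)$ and $N\geq2$. The permutations of the factors span $\operatorname{End}_{G_r}(V^{\otimes n})$ if and only if $n\leq N(q-1)$. In this range every indecomposable polynomial tilting module of degree $n$ is indecomposable over $G_r$.*

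2) *Let $G=SO(V)$, with $N\geq3$ and $p$ odd. Then $\operatorname{End}_{G_r}(V^{\otimes n})=\operatorname{End}_G(V^{\otimes n})$ if and only if*
$$2n<\begin{cases}(N-2)(q-1)+2q,&N\text{ even},\\ \min\{(N-2)(q-1)+2q,\ (N-1)q\},&N\text{ odd}.\end{cases}$$

These bounds are linear in the rank. The new operators of non-zero weight stay in the radical of the centralizer up to a second bound, which is quadratic in the rank. This rests on a result valid in all types. Below, $T$ is a maximal torus.

**Theorem 1.7.** 1) *Let $G$ be any simple, simply connected group, and let $\mathcal T$ be a tilting $G$-module. Let $M$ be a non-injective indecomposable $G_rT$-module and $\nu$ a weight. If $M$ and $M\otimes q\nu$ are both isomorphic to summands of $\mathcal T$, then $\nu=0$.*

2) *Let $G=Sp(V)$ and $A=\operatorname{End}_{G_r}(V^{\otimes n})$. Then $G$ acts trivially on $A/\operatorname{rad}A$ if and only if*
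$$n<n_1:=q+(q-1)m(m+1)/2 .$$

Our last theorem is the quantized version.

**Theorem 1.8.** *Let $\zeta$ be a root of unity of odd order $\ell\geq3$ in an algebraically closed field of any characteristic. Let $V$ be the natural module of $U_\zeta(\mathfrak{sp}_{2m})$, and let $\mathbf u$ be the small quantum group.*

1) *For $0\neq\mu\in\mathbb Z^m$, the weight $\ell\mu$ occurs in $(V^{\otimes n})^{\mathbf u}$ if and only if $n-\ell|\mu|-2m(\ell-1)$ is a non-negative even integer.*

2) *The specialized Birman–Murakami–Wenzl algebra maps onto $\operatorname{End}_{\mathbf u}(V^{\otimes n})$ if and only if $n<m(\ell-1)+\ell$.*

The lower bounds come from one observation. A suitable lowest-order part of an invariant of non-zero weight is annihilated by root operators of $GL(V)$, even though these operators do not come from $G$. This forces the letters to occur at least $q-1$ times. The Cartier tensors show that the resulting bound is attained.

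Section 2 contains three lemmas on tensors. Section 3 treats the symplectic group and Section 4 the other classical groups. Theorem 1.7 is proved in Section 5 and Theorem 1.8 in Section 6.

## 2. Preliminaries

In this section $G\subseteq GL(V)$ is a connected reductive group and $v_1,\dots,v_N$ is any basis of $V$. We use the following standard facts; see [Ja, I.9 and II.1].

- For a $G$-module $M$, the space $M^{G_r}$ is a $G$-submodule whose weights are divisible by $q$. In particular its set of weights is stable under the Weyl group $W$.
- A $G$-module with no non-zero weight is trivial. Hence $M^{G_r}=M^G$ if and only if $M^{G_r}$ has no non-zero weight.
- If $x:\mathbb G_a\to G$ is a homomorphism and $v\in M^{G_r}$, then
$$x(s)v\equiv v\pmod{s^q}.\tag{2.1}$$

For $i\neq j$, let $E_{ji}$ be the matrix unit sending $v_i$ to $v_j$. Let $E_{ji}^{(t)}$ be the coefficient of $s^t$ in $(1+sE_{ji})^{\otimes n}$. It replaces $t$ occurrences of the letter $i$ by $j$ in all possible ways.

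The first lemma is an inclusion–exclusion argument of the kind familiar from the study of inclusion matrices of subsets.

**Lemma 2.1.** *Let $u\in V^{\otimes n}$ satisfy $E_{ji}^{(t)}u=0$ for $0<t<q$. Let $w$ be a word with $a_i(w)\geq q$.*

1) *If $a_j(w)\leq q-2$, the coefficient of $v_w$ in $u$ is zero.*

2) *If $a_j(w)=q-1$, this coefficient is unchanged when the letters $i$ and $j$ of $w$ are rearranged among their positions.*

*Proof.* Put $d=a_j(w)\leq q-1$, and let $P$ be the set of positions of $w$ carrying $i$ or $j$. For a $d$-subset $B\subseteq P$, let $c(B)$ be the coefficient in $u$ of the word which has $j$ on $B$, has $i$ on $P\setminus B$, and agrees with $w$ elsewhere. For $D\subseteq P$ put
$$g(D)=\sum_{B'\subseteq D,\ |B'|=d}c(B').$$
The hypothesis says that $g(D)=0$ whenever $d<|D|<d+q$.

Fix a $d$-subset $B$. Let $C\subseteq P\setminus B$ be any subset with $d+1$ elements; such subsets exist since $a_i(w)\geq q$. Every $d$-subset $B'$ misses an element of $C$. Its contributions to the following alternating sum therefore cancel, and
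$$\sum_{D\subseteq C}(-1)^{|D|}g(B\cup D)=0 .$$

If $d\leq q-2$, only the term $D=\varnothing$ remains, so $c(B)=0$.

If $d=q-1$, we get $c(B)=(-1)^{q-1}g(B\cup C)$. Thus $c$ is constant on the $d$-subsets of any $(2d+1)$-subset of $P$. Any two $d$-subsets lie in a common such subset, so $c$ is constant. ∎

For $0\neq v\in V^{\otimes n}$ and a letter $k$, let $v^{[k]}\neq0$ be the sum of those terms of $v$ in which $k$ occurs least often.

**Lemma 2.2.** *Let $i,j,k$ be distinct letters. Suppose a homomorphism $x:\mathbb G_a\to G$ fixes $v_k$, and that $x(s)$ induces $1+sE_{ji}$ on $V/Kv_k$. If $0\neq v\in(V^{\otimes n})^{G_r}$, then $E_{ji}^{(t)}v^{[k]}=0$ for $0<t<q$.*

*Proof.* Filter $V^{\otimes n}$ by the spans of the $v_w$ with $a_k(w)\geq d$. The operator $x(s)$ preserves this filtration and acts on the associated graded space as $(1+sE_{ji})^{\otimes n}$. Now use (2.1). ∎

Let $D^bV$ denote the space of symmetric tensors in $V^{\otimes b}$.

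**Lemma 2.3.** *The space $\mathcal C_b$ is an $SL(V)$-submodule isomorphic to the Frobenius twist $(D^bV)^{(r)}$. In particular, Cartier tensors are fixed by $SL(V)_r$.*

*Proof.* Let $[a]$ be the sum of the $v_w$ of content $a$, understood as zero if an entry of $a$ is negative. Then
$$E_{ji}^{(t)}[a]=\binom{a_j+t}{t}\,[a+t\epsilon_j-t\epsilon_i].$$
Suppose $a_k=q\lambda_k+q-1$ for all $k$. By Lucas' theorem the binomial coefficient vanishes in $K$ unless $t=qd$ for some $d$, and it then equals $\binom{\lambda_j+d}{d}$. Also $qd\leq a_i$ if and only if $d\leq\lambda_i$.

Hence the linear bijection $c_\lambda\mapsto[\lambda]$ from $\mathcal C_b$ to $D^bV$ carries the action of $1+sE_{ji}$ to that of $1+s^qE_{ji}$. These matrices generate $SL(V)$. ∎

## 3. Proof of Theorems 1.3, 1.4 and Corollary 1.5

Let $G=Sp(V)$ and $i'=2m+1-i$. Choose the basis so that $\langle v_i,v_j\rangle=0$ for $j\neq i'$, and $\langle v_i,v_{i'}\rangle=1$ for $i\leq m$. The $i$th coordinate of the weight of $v_w$ is $a_i(w)-a_{i'}(w)$. Let $\alpha\in V^{\otimes2}$ be the invariant tensor given by the form.

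**Proof of Theorem 1.3.** Define $\lambda\in\mathbb Z_{\geq0}^{2m}$ by
$$\lambda_i=\max(\mu_i,0),\qquad\lambda_{i'}=\max(-\mu_i,0)\qquad(1\leq i\leq m).$$
By Lemma 2.3, $c_\lambda\otimes\alpha^{\otimes f}$ is a non-zero $G_r$-invariant of weight $q\mu$ and degree $q|\mu|+2m(q-1)+2f$. This proves sufficiency in 1).

Conversely, let $0\neq v\in(V^{\otimes n})^{G_r}$ have weight $q\mu$. Call a letter $i$ *heavy* if $\lambda_i>0$, and *light* otherwise. Both kinds exist. A heavy letter occurs at least $q$ times in every word of $v$.

Fix a heavy letter $i$. We claim that
$$E_{ji}^{(t)}v^{[i']}=0\qquad\text{for all }j\neq i\text{ and }0<t<q.\tag{3.1}$$
For $j=i'$, the transvections $1+sE_{i'i}$ lie in $G$. So $E_{i'i}^{(t)}$ kills $v$, and hence kills each part of $v$ of fixed content.

For $j\neq i,i'$, choose $y=\pm v_{i'}$ with $\langle v_i,y\rangle=1$. The maps
$$x(s):u\longmapsto u+s\bigl(\langle u,y\rangle v_j+\langle u,v_j\rangle y\bigr)$$
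form a one-parameter subgroup of $G$. They fix $v_{i'}$ and induce $1+sE_{ji}$ modulo $v_{i'}$. Lemma 2.2 gives (3.1).

By (3.1) and Lemma 2.1 1), every word $w$ occurring in $v^{[i']}$ contains every letter at least $q-1$ times. Therefore
$$n=q|\mu|+2\sum_{k=1}^m\min\{a_k(w),a_{k'}(w)\}\ \geq\ q|\mu|+2m(q-1).\tag{3.2}$$
The difference of the two sides is even, and 1) follows.

Suppose equality holds in (3.2). Then every word of $v^{[i']}$ has content $a=(q\lambda_j+q-1)_j$. So $v^{[i']}$ is the part $v_a$ of $v$ of content $a$, whichever heavy letter $i$ was chosen. In particular, the linear map $v\mapsto v_a$ is injective on the weight space.

Each light letter occurs exactly $q-1$ times in a word of content $a$. By (3.1) and Lemma 2.1 2), the coefficients of $v_a$ are unchanged when a heavy letter and a light letter exchange positions. Two letters of the same kind can be exchanged by three such moves, using a position that carries a letter of the other kind. Thus $v_a$ is a multiple of $c_\lambda$. The weight space has dimension at most one and contains $c_\lambda$, which proves 2). ∎

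**Proof of Theorem 1.4.** The form identifies $\operatorname{End}_{G_r}(V^{\otimes n})$ with the $G$-module $Y=(V^{\otimes2n})^{G_r}$. By Theorem 1.1, the Brauer algebra maps onto $Y$ exactly when $Y$ has no non-zero weight.

By Theorem 1.3, a non-zero weight occurs exactly when there is $\mu\neq0$ such that $q|\mu|$ is even and $2n\geq q|\mu|+2m(q-1)$. The least positive value of $|\mu|$ with $q|\mu|$ even is $b$. This proves 1).

Let $n=n_0$. The non-zero weights of $Y$ are then the $q\mu$ with $|\mu|=b$. By Theorem 1.3 2), their weight spaces lie in $\mathcal C_b$. Hence $Y/\mathcal C_b$ is trivial.

Regard these as modules for $G/G_r\cong G$. Since $b<p$, Lemma 2.3 identifies $\mathcal C_b$ with
$$D^bV\cong S^bV=\nabla(b\epsilon_1).$$
This module has $H^0=H^1=0$ [Ja, II.4.13]. So $Y^G\to Y/\mathcal C_b$ is bijective, which proves 2). ∎

**Proof of Corollary 1.5.** Every Weyl module $\Delta(\lambda)$ embeds in $V^{\otimes|\lambda|}$ [Hu1, §4]. Taking $G_r$-invariants is left exact. So if $X$ has a Weyl filtration and its weights satisfy $|\nu|\leq d$, Theorem 1.3 shows that every non-zero weight $q\mu$ of $X^{G_r}$ satisfies
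$$q|\mu|+2m(q-1)\leq d.$$

The module $X=M^*\otimes M'$ has a Weyl filtration [Ja, II.4.21], and 1) follows with $d=n+n'$.

For 2), take $M=M'=T(\lambda)$ and $d=2|\lambda|$. The weights of $X$ lie in the root lattice, so $q|\mu|$ is even. The displayed inequality would then give $n_0\leq|\lambda|$. ∎

## 4. Proof of Theorem 1.6

**The general linear group.** Permutations span $\operatorname{End}_{GL(V)}(V^{\otimes n})$ by [DP]. We must therefore find the least $n$ for which
$$Y_n=\bigl(V^{\otimes n}\otimes(V^*)^{\otimes n}\bigr)^{G_r}$$
has a non-zero weight. Tensoring with the identity of $V$ shows that such a weight persists in all higher degrees.

Suppose $n$ is least. Choose $0\neq v\in Y_n$ of weight $q\mu\neq0$. Since $\sum_i\mu_i=0$, we may assume $\mu_1>0$. By minimality, every contraction of a factor $V$ with a factor $V^*$ kills $v$.

Take a term of $v$ with as few factors $v_1^*$ as possible, and suppose it has one. It also has a factor $v_1$, because $\mu_1>0$. The contraction of these two positions kills $v$. Hence $v$ has another term, in which this pair is replaced by $v_j,v_j^*$ for some $j\neq1$. That contradicts the choice of the term. So the part $v^\circ$ of $v$ not involving $v_1^*$ is non-zero.

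The matrix $1+sE_{j1}$ fixes $v_1^*$ and acts trivially on $V^*/Kv_1^*$. By (2.1), the operators $E_{j1}^{(t)}\otimes1$ with $0<t<q$ kill $v^\circ$. Each term of $v^\circ$ has at least $q$ factors $v_1$. By Lemma 2.1, it has at least $q-1$ factors $v_j$ for every $j>1$. Hence $n\geq N(q-1)+1$.

Conversely, let $n=N(q-1)+1$. Let $S$ be the symmetric algebra of $V$, and let $J=(v_1^q,\dots,v_N^q)$. Then
$$S_n=J_n,\qquad J/J^2\cong V^{(r)}\otimes S/J,\qquad (S/J)_{n-q}\neq0 .$$
Choose a simple quotient $L$ of $(S/J)_{n-q}$. Then $M=V^{(r)}\otimes L$ is a quotient of $V^{\otimes n}$. Both $M$ and $V^{\otimes n}$ are self-dual for the contravariant duality, so $M$ is also a submodule of $V^{\otimes n}$. We obtain $G$-module embeddings
$$\operatorname{End}_K(V)^{(r)}\otimes1_L\subseteq\operatorname{End}_K(M)\hookrightarrow\operatorname{End}_K(V^{\otimes n}).$$
The module on the left is fixed by $G_r$ and has non-zero weights. This gives the stated range.

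An indecomposable polynomial tilting module $\mathcal T$ of degree $n$ is a summand of a tensor product of exterior powers of $V$ [Do]. It is therefore both a submodule and a quotient of $V^{\otimes n}$, and $\operatorname{End}_K(\mathcal T)$ embeds in $\operatorname{End}_K(V^{\otimes n})$. For $n\leq N(q-1)$ we conclude that $\operatorname{End}_{G_r}(\mathcal T)=\operatorname{End}_G(\mathcal T)$, which is a local ring. This proves 1).

**The orthogonal group.** Put $i'=N+1-i$, and choose the basis with $\langle v_i,v_j\rangle=\delta_{j,i'}$. Let $V'$ be the span of $v_2,\dots,v_{N-1}$. For $z\in V'$, the Eichler transformations
$$x_z(s):u\longmapsto u+s\langle u,v_N\rangle z-s\langle u,z\rangle v_N-\tfrac12s^2\langle z,z\rangle\langle u,v_N\rangle v_N$$
form a one-parameter subgroup of $G$ fixing $v_N$.

Let $0\neq v\in(V^{\otimes2n})^{G_r}$ have weight $q\mu\neq0$. We may assume $\mu_1>0$. Lemmas 2.1 and 2.2 give the following statement, whichever basis of $V'$ is used to spell words:

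$(*)$ *every word of $v^{[N]}$ contains each of the $N-2$ letters from $V'$ at least $q-1$ times.*

Using the original basis and counting as in (3.2), we get
$$2n\geq q|\mu|+(N-2)(q-1).$$

Suppose that $2n<2q+(N-2)(q-1)$. Then every non-zero weight of $(V^{\otimes2n})^{G_r}$ is of the form $\pm q\epsilon_i$. For even $N$ this is impossible, since every weight $\nu$ of $V^{\otimes 2n}$ then has $|\nu|$ even.

For odd $N$, the vector $v$ has weight $q\epsilon_1$. It is fixed by $SO(V')$, because $q\epsilon_1+t\beta$ is not a weight of the invariants when $t>0$ and $\beta$ is a root of $SO(V')$. In each word of $v$, the letters $1$ and $N$ together occur an odd number of times. So $-1_{V'}$ acts on $v$ by $-1$, and $O(V')$ acts on $v$ by the determinant.

Now spell words with an orthonormal basis of $V'$. Applying the coordinate reflections, we see that each letter from $V'$ occurs an odd number of times. By $(*)$, it occurs at least $q$ times in each word of $v^{[N]}$. Hence $2n\geq(N-1)q$. This proves equality of the centralizers in the stated range.

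For sharpness, let $d\in\{1,2\}$ and $\lambda=(d,0,\dots,0)$. Contract the first $q-1$ adjacent pairs of factors of $c_\lambda$. The result is a $G_r$-invariant $y_d$ of weight $qd\epsilon_1$ and degree $qd+(N-2)(q-1)$. A word of content $(qd,q-1,\dots,q-1,0)$ has coefficient $2^{q-1}$ in $y_d$, so $y_d\neq0$.

The tensor $y_2$ attains the first bound. For odd $N$, apply the $G$-embedding $V\cong\Lambda^{N-1}V\subseteq V^{\otimes(N-1)}$ to one factor of $y_1$. This gives an invariant of non-zero weight in degree $(N-1)q$. Tensoring with the form gives all higher even degrees. ∎

## 5. Proof of Theorem 1.7

Let $G$ be simple and simply connected. We use the following known facts.

(a) A finite-dimensional $G_rT$-module is injective if and only if it is injective over the $r$th Frobenius kernel $U_{\beta,r}$ of every root subgroup [CPS].

(b) Tilting modules restrict to tilting modules for Levi subgroups and their derived groups [Do]. For dominant $\gamma$, the module $T((q-1)\rho+\gamma)$ is injective over $G_rT$ [Ja, II.E.8].

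(c) The indecomposable injective $G_rT$-modules are the $\widehat Q_r(\lambda)\otimes q\eta$, where $\lambda$ is $q$-restricted and $\eta$ is arbitrary. This module has socle $L(\lambda)\otimes q\eta$ and highest weight $2(q-1)\rho+w_0\lambda+q\eta$ [Ja, II.11].

Let $\mathcal T$ be a tilting module. Put $A=\operatorname{End}_{G_r}(\mathcal T)$ and $\bar A=A/\operatorname{rad}A$. Decompose $\mathcal T=\bigoplus_iM_i$ into indecomposable $G_rT$-modules, with projections $\pi_i\in A$. Since $G$ is connected, it stabilizes each simple factor of $\bar A$.

**Lemma 5.1.** *The weight $q\nu$ occurs in $\bar A$ if and only if $M_i\otimes q\nu\cong M_j$ for some $i,j$.*

*Proof.* Such an isomorphism gives an element of $A$ of weight $q\nu$ outside the radical.

Conversely, suppose $f\in\pi_jA\pi_i$ has weight $q\nu$ and is not in the radical. The sum $\tau$ of the matrix traces on the simple factors of $\bar A$ is $G$-invariant, and $(f,g)\mapsto\tau(gf)$ is non-degenerate on $\bar A$. So there is $g\in\pi_iA\pi_j$ of weight $-q\nu$ with $\tau(gf)\neq0$.

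Then $gf$ is a non-nilpotent element of the local ring $\operatorname{End}_{G_rT}(M_i)$, and is therefore invertible. Thus $f:M_i\otimes q\nu\to M_j$ is a split injection. Since $M_j$ is indecomposable, $f$ is an isomorphism. ∎

**Proof of part 1).** We may take $M=M_i$. For $g\in G$, the idempotents $\pi_i$ and $g\pi_ig^{-1}$ have the same rank in each simple factor of $\bar A$. They are therefore conjugate in $A$, so $gM\cong M$ over $G_r$.

By (a), $M$ is non-injective over some $U_{\beta,r}$. Taking $g$ in the normalizer of $T$, we see that this holds for all $\beta$ in one $W$-orbit of roots.

Fix such a root $\beta$. Let $H\cong SL_2$ be the corresponding subgroup, with maximal torus $T_H=T\cap H$. By (b), $\mathcal T$ is a sum of tilting $H$-modules $T(d)$, and those with $d\geq q-1$ are injective over $H_r$.

If $d\leq q-2$, the divided powers of the root vectors of order at least $q$ act as zero on $T(d)$. Its $H_rT_H$-submodules are then $H$-submodules, so it is indecomposable over $H_rT_H$. By Krull–Schmidt, every non-injective indecomposable $H_rT_H$-summand of $\mathcal T$ is one of these modules. In particular its weights are symmetric about zero.

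Now $M$ has such a summand $M'$, and $M'\otimes q\nu$ is such a summand of $M\otimes q\nu$. Both have symmetric weights, so $\langle\nu,\beta^\vee\rangle=0$. The root system is irreducible, so a $W$-orbit of coroots spans the coroot space. Hence $\nu=0$. ∎

**Proof of part 2).** Take $\mathcal T=V^{\otimes n}$. If $\widehat Q_r(\lambda)\otimes q\eta$ is a summand, then so is $\widehat Q_r(\lambda)\otimes qw\eta$ for each $w\in W$. This follows by applying a representative of $w$ and comparing socles.

Suppose $G$ acts non-trivially on $\bar A$. By Lemma 5.1, part 1) and (c), there is a restricted $\lambda$ such that $\widehat Q_r(\lambda)\otimes q\eta$ is a summand for two different values of $\eta$. One of these is non-zero, and we may take it to be dominant. So $V^{\otimes n}$ has the weight
$$(q-1)\rho+\bigl((q-1)\rho+w_0\lambda\bigr)+q\eta .$$
All three terms are dominant, and $|\rho|=m(m+1)/2$. Hence $n\geq n_1$.

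Conversely, let $n\geq n_1$, and put
$$\kappa=(q-1)\rho+(q+n-n_1)\epsilon_1 .$$
This is a partition of $n$ into $m$ distinct parts. We first check that $T(\kappa)$ is a summand of $V^{\otimes n}$.

Pass to the sum of the weight spaces whose coordinates add up to $n$. This sends $V^{\otimes n}$ to the $GL_m$-module $(K^m)^{\otimes n}$. It sends $T(\sigma)$ to zero if $|\sigma|<n$, and to the indecomposable tilting $GL_m$-module of highest weight $\sigma$ if $|\sigma|=n$ [Do, (1.5)]. The summands of $(K^m)^{\otimes n}$ are labelled by the $p$-regular partitions of $n$ with at most $m$ parts [Er]. These include $\kappa$, as required.

By (b), $T(\kappa)$ is injective over $G_rT$. Its summand containing the highest weight is some $\widehat Q_r(\lambda)\otimes q\eta$. By (c), $\eta=\lfloor(q+n-n_1)/q\rfloor\epsilon_1\neq0$. Then $\widehat Q_r(\lambda)\otimes(-q\eta)$ is a summand too, and Lemma 5.1 shows that $\bar A$ has a non-zero weight. ∎

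## 6. Proof of Theorem 1.8

Let $U$ be Lusztig's form of the quantized enveloping algebra of $\mathfrak{sp}_{2m}$, specialized at $\zeta$ [Lu]. Put $\zeta_i=\zeta$ for $i<m$, and $\zeta_m=\zeta^2$. We use the coproduct
$$\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad\Delta(f_i)=1\otimes f_i+f_i\otimes k_i^{-1},$$
where $k_i$ acts on the weight $\nu$ by $\zeta_i^{\langle\nu,\alpha_i^\vee\rangle}$. The subalgebra $\mathbf u$ is generated by the $e_i,f_i,k_i^{\pm1}$. Its invariants in $V^{\otimes n}$ form a $U$-submodule with weights in $\ell\mathbb Z^m$.

Use the canonical basis $v_1,\dots,v_{2m}$ of $V$. For $1\leq k<2m$ and $i=\min(k,2m-k)$ we have
$$f_iv_k=v_{k+1},\qquad e_iv_{k+1}=v_k ,$$
and all other values of the $e_i,f_i$ on the basis are zero. Iterating the coproduct gives
$$f_i^{(t)}v_w=\sum_D\zeta_i^{\binom t2-\sum_{s\in D}h(s)}\,v_{w^D},\qquad h(s)=\sum_{s'>s}\langle\operatorname{wt}v_{w_{s'}},\alpha_i^\vee\rangle .\tag{6.1}$$
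Here $D$ runs over the $t$-element sets of positions carrying $i$ or $2m-i$, and $w^D$ is obtained by adding $1$ to the letters in those positions.

Let $\Phi_k^{(t)}$ be the part of (6.1), for $i=\min(k,2m-k)$, in which every position of $D$ carries $k$.

**Lemma 6.1.** *If $\Phi_k^{(t)}u=0$ for $0<t<\ell$, then every word $w$ of $u$ satisfies*
$$a_{k+1}(w)\geq\min\{a_k(w),\ell-1\}.$$

*Proof.* We may fix the content, and the positions of all letters other than $k$ and $k+1$. Those letters contribute to $h(s)$ an amount $h_0(s)$ that depends only on $s$. Rescale $v_w$ by $\prod_{w_s=k+1}\zeta_i^{-h_0(s)}$. Then $\Phi_k^{(t)}$ becomes the operator $f^{(t)}$ of quantum $\mathfrak{sl}_2$ on a tensor power of its natural module, with basis $x$ and $y=fx$.

It now suffices to prove the following. If $u$ has $a$ letters $x$ and $d<a$ letters $y$, and $f^{(t)}u=0$ for $1\leq t\leq d+1$, then $u=0$. We use induction on $a+d$.

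If $a=d+1$, then $u$ has weight $1$ and is killed by $f^{(t)}$ for every $t>0$. The commutation formula gives $f^{(t)}e^{(t)}u=(-1)^tu$. Since $e^{(t)}u=0$ for $t>d$, we get $u=0$.

If $a>d+1$, write $u=u_1\otimes x+u_2\otimes y$. The words ending in $x$ show that $f^{(t)}u_1=0$ for $1\leq t\leq d+1$. So $u_1=0$ by induction. The same operators then kill $u_2$, and $u_2=0$ by induction. ∎

**The lower bound.** Let $0\neq v\in(V^{\otimes n})^{\mathbf u}$ have weight $\ell\mu\neq0$. Using $W$, we may assume that all $\mu_i\geq0$ and $\mu_m>0$. The content of a word of $v$ is determined by $(a_{m+1},\dots,a_{2m})$. Let $a$ be the content occurring in $v$ for which this sequence is lexicographically least, and let $v_a$ be the corresponding part of $v$.

We claim that $\Phi_k^{(t)}v_a=0$ for $m\leq k<2m$ and $0<t<\ell$. For $k=m$ this holds because $\Phi_m^{(t)}=f_m^{(t)}\in\mathbf u$.

For $k>m$, consider the part of $f_{2m-k}^{(t)}v=0$ of content $a-t\epsilon_k+t\epsilon_{k+1}$. Suppose a word contributes to it by changing exactly $d$ letters $k$. Its content agrees with $a$ at $m+1,\dots,k-1$, and has $k$th entry $a_k-t+d$. Minimality of $a$ forces $d=t$. So the part in question is $\Phi_k^{(t)}v_a$, and the claim follows.

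Now $a_m\geq\ell$. Lemma 6.1 gives $a_{m+1}\geq\ell-1$, then $a_{m+2}\geq\ell-1$, and so on. Hence
$$n=\ell|\mu|+2(a_{m+1}+\dots+a_{2m})\geq\ell|\mu|+2m(\ell-1),$$
and the difference of the two sides is even.

**Existence.** We use the quantum symplectic space $S$ of [FRT]; see also [Mu]. It is a graded $U$-module algebra, generated by $S_1=V$. Write $x_i$ for $v_i$ regarded as an element of $S$, and $i'=2m+1-i$. The relations have the form
$$x_ix_j=\zeta x_jx_i\quad(i<j,\ j\neq i'),\qquad x_ix_{i'}=\zeta^2x_{i'}x_i+\Omega_i\quad(i\leq m),$$
where $\Omega_i$ is a linear combination of the $x_kx_{k'}$ with $k<i$. The ordered monomials form a basis. They already do so over the ring of integral Laurent polynomials, so the action of Lusztig's form specializes to $\zeta$.

The first relations show that $\Omega_i$ commutes with $x_i$ and $x_{i'}$. Thus for $i<j$, the elements $x=x_i$ and $y=x_j$ satisfy
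$$yx=\eta xy+\Omega,$$
where $\eta\in\{\zeta^{-1},\zeta^{-2}\}$ and $\Omega$ commutes with $x$ and $y$. By induction,
$$yx^d=\eta^dx^dy+\frac{1-\eta^d}{1-\eta}\,\Omega x^{d-1},\qquad y^dx=\eta^dxy^d+\frac{1-\eta^d}{1-\eta}\,\Omega y^{d-1}.\tag{6.2}$$
Taking $d=\ell$ shows that $Z=K[x_1^\ell,\dots,x_{2m}^\ell]$ is central.

Next take $(x,y)=(x_k,x_{k+1})$ and $i=\min(k,2m-k)$. Then $\eta=\zeta_i^{-1}$, and
$$f_i(x^\ell)=\sum_{d=0}^{\ell-1}\eta^dx^{\ell-1-d}yx^d,\qquad e_i(y^\ell)=\sum_{d=0}^{\ell-1}\eta^dy^dxy^{\ell-1-d}.$$
Both vanish by (6.2), because $\sum_d\eta^d=\sum_d\eta^{2d}=0$. Hence $Z$ consists of $\mathbf u$-invariants, and $\mathbf u$ acts $Z$-linearly on $S$.

The $Z$-module $S$ is free on the ordered monomials with all exponents below $\ell$. Exactly one of these has degree $2m(\ell-1)$, namely
$$\theta=x_1^{\ell-1}\cdots x_{2m}^{\ell-1}.$$
The others span the $\mathbf u$-stable $Z$-submodule $S'=Z\cdot S_{<2m(\ell-1)}$.

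The image of $\theta$ spans a graded component of $S/S'$ and has weight zero, so it is $\mathbf u$-invariant. Therefore $\mathbf u$ acts trivially on $S/S'=Z\theta$. This quotient is the quantized Cartier operator.

In degree $n=\ell|\mu|+2m(\ell-1)$, the quotient has a vector of weight $-\ell\mu$. Since $V^{\otimes n}$ maps onto $S_n$ and is self-dual, it contains a non-zero $\mathbf u$-invariant of weight $\ell\mu$. Tensoring with powers of the invariant in $V^{\otimes2}$ completes the proof of 1).

Finally, $\operatorname{End}_{\mathbf u}(V^{\otimes n})\cong(V^{\otimes2n})^{\mathbf u}$. This equals $\operatorname{End}_U(V^{\otimes n})$ exactly when it has no non-zero weight. Since $\ell$ is odd, part 1) shows that this happens exactly when $2n<2\ell+2m(\ell-1)$. By [Hu2], $\operatorname{End}_U(V^{\otimes n})$ is the image of the Birman–Murakami–Wenzl algebra, and 2) follows. ∎

**Remark 6.2.** Theorem 1.3 gives the weights of the invariants in every degree, but it gives their multiplicities only in the extremal case. Likewise, we describe $\operatorname{End}_{G_r}(V^{\otimes n})$ completely only for $n\leq n_0$. We have not found a spanning set for larger $n$.
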